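\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\Fl}{F^{\rm lin}}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}.}

\title[Spinodal decomposition and random waves]{Spinodal decomposition and random waves in a cross-diffusion Cahn--Hilliard system}
\author{Claude}
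\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how a uniform mixture in the spinodal region breaks up under a small random perturbation, when the container is large compared with the interface width. For a multi-species Cahn--Hilliard system with cross-diffusion and degenerate mobility, every dissipative weak solution leaves the uniform state at an explicit time, along Cahn's Gaussian superposition of plane waves of one wavelength. The description is accurate to every order in the amplitude, and the amplitude need not vanish with the noise or with the interface width. For the classical Cahn--Hilliard equation, with logarithmic or quartic potential, the whole evolution converges in law to a single random entire solution that does not depend on the noise. The same solution describes the cross-diffusion system at all times near its critical point.
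\end{abstract}

\maketitle

\section{Introduction}

This work is about the formation of a pattern in a phase-separating mixture. We consider the model of \cite{EMP}, in which one of $n+1$ species tends to separate from the remaining, miscible ones. The volume fractions $u=(u_0,\dots,u_n)$ are defined on a domain $\Omega$ of dimension $d\le3$ and take values in $\Sigma=\{u_i\ge0,\ \sum_iu_i=1\}$. They evolve according to
\begin{equation}\label{eq:sys}
\partial_tu=\dv\big(M(u)\nabla\mu\big),\qquad \mu=DE(u),\qquad
E(u)=\int_\Omega\Big[\sum_{i=0}^nu_i\ln u_i+\frac\varepsilon2|\nabla u_0|^2+\beta u_0(1-u_0)\Big]dx .
\end{equation}
Here $(M(u)a)_i=\sum_{j\ne i}K_{ij}u_iu_j(a_i-a_j)$ with constants $K_{ij}=K_{ji}>0$. Cauvin-Vila, Ehrlacher, Marino and Pietschmann \cite{CEMP} studied the local minimizers of $E$ and proved exponential relaxation to the uniform state when diffusion dominates. In the opposite regime they observed spinodal decomposition numerically, starting from small independent noise, and left its analysis open.

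The expected picture goes back to Cahn \cite{Cahn}. The linearised equation amplifies one wavelength faster than all others, so the emerging pattern should be a superposition of plane waves of that wavelength with random directions and phases. Our aim is to derive this picture from the nonlinear equation and to follow it beyond the linear stage.

The main obstacle is the size of the system. In a large container the amplified noise is unbounded, so some regions are fully nonlinear while most are still close to uniform. One therefore cannot reach amplitudes of order one by keeping the solution uniformly small. Moreover, \eqref{eq:sys} has no comparison principle, and only weak solutions are available for it.

We first recall the related literature.

\subsubsection*{Spinodal decomposition}
For the scalar equation on a fixed interval, Grant \cite{Grant} showed that typical small perturbations approach a periodic stationary state. In higher dimensions and for small $\varepsilon$, Maier-Paape and Wanner \cite{MPW} proved that most solutions leave a small neighbourhood of the uniform state close to the span of the most unstable modes. This was extended to larger neighbourhoods in \cite{SW,Wanner}, to thermal noise in \cite{BMPW}, and to systems with constant mobility in \cite{MPSW}; see also \cite{Eyre}. The resulting Gaussian fields are studied in \cite{BBW}. These multi-dimensional results concern the stage in which the solution is linear to leading order. To our knowledge, the nonlinear stage has not been described in large volume, even for the classical equation.

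\subsubsection*{Nonlinear instability and random data}
The closest result is due to Hairer, L\^e and Rosati \cite{HLR}. They start the Allen--Cahn equation from small noise and identify the Gaussian field that determines its interfaces. That equation has a comparison principle and selects no finite wavelength. Pattern formation up to amplitudes of order one in a fixed box was treated for chemotaxis in \cite{GH}. From Grenier \cite{Grenier} we take the idea of overcoming a crude stability estimate by an approximate solution of high order. The Gaussian field that appears here is also known as Berry's random wave \cite{Berry}.

\subsubsection*{Degenerate mobility and cross-diffusion}
Weak solutions were constructed in \cite{EG} for one phase variable and in \cite{EMP} for \eqref{eq:sys}. Our stability estimate uses the relative energy method, as do the weak--strong uniqueness results of \cite{HJT} for Maxwell--Stefan--Cahn--Hilliard systems and of \cite{HJ} for systems of second order. The limit $t\to\infty$, which we do not consider, is studied for non-degenerate mobilities in \cite{GP}.

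\subsection{Contributions and outline}
Let $\delta$ be the size of the noise and $\lambda$ the largest linear growth rate at the uniform state $\bar u$. We prove the following.
\begin{itemize}
\item Every dissipative solution of \eqref{eq:sys} leaves $\bar u$ at time
\[
T_\delta=\frac1\lambda\Big(\ln\frac1\delta+\frac14\ln\ln\frac1\delta\Big)+O(1)
\]
and never returns. For $t\le0$, the field $u(T_\delta+t)$ is given to every order in $e^{\lambda t}$ by a series $\bar u+\sum_\ell e^{\ell\lambda t}Z_\ell[\Psi]$. Here $\Psi$ is Cahn's random wave and $Z_\ell$ is an explicit functional of degree $\ell$ (Theorem~\ref{thm:main}).
\item For the classical Cahn--Hilliard equation, $u(T_\delta+\cdot)$ converges in law on the whole time axis. The limit is an entire solution that is a function of $\Psi$ and does not depend on the noise (Theorem~\ref{thm:all}).
\item Near the critical point, this entire solution also describes \eqref{eq:sys} at all times (Corollary~\ref{cor:crit}).
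\end{itemize}
The proof works with spatial averages throughout. We cut off the approximate solution wherever it is large. This happens with a probability smaller than any power of the amplitude, so the error survives multiplication by the Gronwall factor of a stability estimate that is uniform in the volume.

\begin{remark}
For \eqref{eq:sys} away from the critical point, we do not prove that the limit law is unique. Theorem~\ref{thm:main} determines it up to an error smaller than any power of $e^{\lambda t}$ as $t\to-\infty$. We make no claim about the equilibrium that is eventually reached.
\end{remark}

Section~\ref{sec:lin} treats the linearised system and Section~\ref{sec:stab} the stability estimate. Section~\ref{sec:main} proves the result for \eqref{eq:sys}. Section~\ref{sec:all} contains the results that hold for all times.

\subsection{The model}
We measure length in units of $\sqrt\varepsilon$ and time in units of $\varepsilon$. Then $\varepsilon=1$, and the domain $\Omega_L$ has size $L=\varepsilon^{-1/2}$. We let $\delta\to0$ in one of two settings.
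\begin{itemize}
\item[(P)] $\Omega_L=\R^d/L\mathbb Z^d$, and $L^2/\ln(1/\delta)\to\infty$.
\item[(N)] $\Omega_L=L\Omega$ for a smooth bounded domain $\Omega$, with no-flux conditions, and $L\delta^\gamma\to\infty$.
\end{itemize}
The exponent $\gamma$ depends only on $\bar u,\beta,K,d$ and is fixed in Section~\ref{sec:main}. Both settings allow $L$ to be arbitrarily large. We write $\fint$ for the average over $\Omega_L$. Boundary conditions are to be ignored in case (P).

Set $m=u_0(1-u_0)$ and $w=-\Delta u_0+\beta(1-2u_0)$. Let $\kappa_j=u_j/(1-u_0)$, with $\kappa_j=0$ if $u_0=1$. With $J=m\nabla w$, the system reads $\partial_tu=\dv F(u)$, where $F_i=\sum_{j\ne i}K_{ij}F_{ij}$, $F_{ji}=-F_{ij}$, and
\begin{equation}\label{eq:flux}
F_{ij}=u_j\nabla u_i-u_i\nabla u_j+\mathbf 1_{\{i=0\}}\kappa_jJ\qquad(i<j).
\end{equation}

\begin{definition}\label{def}
A \emph{dissipative solution} is a $\Sigma$-valued function $u$, together with a field $J$, with the following properties. Locally in time, $u\in L^2(H^1)\cap H^1((H^1)')$, $u_0\in L^2(H^2)$ with $\partial_\nu u_0=0$, and $J\in L^2(L^2)$. Moreover:
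\begin{enumerate}
\item[(i)] for a.e.\ $t$, $\int J\cdot\psi=-\int w\dv(m\psi)$ for all $\psi\in H^1(\Omega_L)^d$ with $\psi\cdot\nu=0$;
\item[(ii)] $\langle\partial_tu_i,\varphi\rangle=-\int F_i\cdot\nabla\varphi$ for all $\varphi\in H^1(\Omega_L)$, and $u(0)=u^0$;
\item[(iii)] for all $t>0$,
\[
E(u(t))+\int_0^tD\,ds\le E(u^0),\qquad D=\sum_{i<j}K_{ij}\int\frac{|F_{ij}|^2}{u_iu_j}.
\]
\end{enumerate}
We use the conventions $0/0=0$ and $c/0=\infty$ for $c>0$.
\end{definition}

For every $\Sigma$-valued $u^0\in H^2$, a solution satisfying (i) and (ii) is constructed in \cite{EMP}. It is a limit of time-discrete solutions that satisfy the Neumann condition and a discrete version of (iii). Hence (iii) follows by weak lower semicontinuity. The construction is the same on a torus. Our results apply to all dissipative solutions.

We fix a state $\bar u\in\Sigma$ with positive entries in the spinodal region,
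\begin{equation}\label{eq:spin}
2\beta\,\bar u_0(1-\bar u_0)>1 .
\end{equation}
Let $\cT=\{z\in\R^{n+1}:\sum_iz_i=0\}$. The initial datum is
\begin{equation}\label{eq:data}
u^0(x)=\bar u+\delta\sum_{p\in h\mathbb Z^d}\xi_p\,\phi(x-p).
\end{equation}
Here $h>0$, the function $\phi\in C_c^\infty(\R^d)$ is radial, and the $\xi_p$ are independent, identically distributed, bounded, centred and $\cT$-valued. In case (P), $L\in h\mathbb N$, and the $\xi_p$ are independent within one period and repeated periodically. In case (N), we keep in \eqref{eq:data} only the terms whose support lies in $\Omega_L$.

\section{The linearised system and the random wave}\label{sec:lin}

The matrix $\bar M=M(\bar u)$ is positive definite on $\cT$, so $\langle a,b\rangle=a\cdot\bar M^{-1}b$ is a scalar product on $\cT$. Let $H=\operatorname{diag}(1/\bar u_i)$, and let $\Fl$ be the linearisation of $F$ at $\bar u$. The solution operator $S(t)$ of $\partial_tz=\dv\Fl z$ is the Fourier multiplier $e^{t\cA(k)}$, where
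\[
\cA(k)=-|k|^2\bar M\big(H+(|k|^2-2\beta)\,e_0\otimes e_0\big).
\]
This matrix is self-adjoint on $(\cT,\langle\cdot,\cdot\rangle)$. Denote its largest eigenvalue by $\Lambda(|k|)$, and put
\[
r^\circ=\Big(1,-\frac{\bar u_1}{1-\bar u_0},\dots,-\frac{\bar u_n}{1-\bar u_0}\Big).
\]

\begin{lemma}[Wavelength selection]\label{lem:disp}
The function $\Lambda$ attains its maximum $\lambda>0$ at exactly one point $k_*>0$. It is smooth where it is positive, and $\Lambda''(k_*)<0$. For $|k|=k_*$ the other eigenvalues are negative, and $\lambda$ has an eigenvector $r$ with $r_0=1$. Finally, $r=r^\circ$ if and only if $K_{01}=\dots=K_{0n}$.
\end{lemma}

\begin{proof}
We have $\langle z,\cA z\rangle=|k|^2\big((2\beta-|k|^2)z_0^2-z\cdot Hz\big)$. For $k\ne0$ this form is negative definite on $\{z_0=0\}$. So at most one eigenvalue is nonnegative, and its eigenvector has $z_0\ne0$. Define
\[
\Theta(s)=\min\{z\cdot Hz+s\langle z,z\rangle:\ z\in\cT,\ z_0=1\},\qquad s\ge0 .
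\]
For $s>0$ and $k\neq0$, we have $\Lambda=s|k|^2$ exactly when $\Theta(s)=2\beta-|k|^2$. At $s=0$ the minimizer is $r^\circ$, and $\Theta(0)=1/(\bar u_0(1-\bar u_0))<2\beta$.

Choose a $\langle\cdot,\cdot\rangle$-orthonormal basis $(b_j)$ of $\{z_0=0\}$ in which the form $z\cdot Hz$ is diagonal, with entries $\sigma_j>0$. With $\tau_j=\langle r^\circ,b_j\rangle$ we obtain
\[
\Theta(s)=\Theta(0)+s\langle r^\circ,r^\circ\rangle-\sum_j\frac{s^2\tau_j^2}{s+\sigma_j},
\qquad \Gamma:=\langle r^\circ,r^\circ\rangle-\sum_j\tau_j^2>0 .
\]
Since $(s^2/(s+\sigma))'\le1$ and $(s^3/(s+\sigma))''\le2$, it follows that $\Theta'\ge\Gamma$ and $(s\Theta)''\ge2\Gamma$. Thus $s\mapsto\sqrt{2\beta-\Theta(s)}$ is a diffeomorphism from a bounded interval onto $\{\Lambda>0\}$. In this variable $\Lambda=2\beta s-s\Theta(s)$ is uniformly concave and vanishes at both end points. This proves the claims about $\Lambda$.

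For $|k|=k_*$ we have $\cA r^\circ=k_*^2(2\beta-k_*^2-\Theta(0))\bar Me_0$, with a positive factor. Since $(\bar Me_0)_j=-K_{0j}\bar u_0\bar u_j$ for $j\ge1$, the last claim follows.
\end{proof}

In particular,
\begin{equation}\label{eq:gap}
\Lambda(|k|)\le\lambda-c\min\{1,(|k|-k_*)^2\}.
\end{equation}
Put $\bar\xi_p=\langle r,\xi_p\rangle/\langle r,r\rangle$. From now on we assume that the lattice resolves the selected wavelength and that the noise excites the selected mode:
\begin{equation}\label{eq:H}
hk_*<\pi,\qquad\hat\phi(k)\ne0\ \text{ for }|k|=k_*,\qquad\E\,\bar\xi_0^{\,2}>0 .
\end{equation}

\emph{Cahn's random wave} is the centred Gaussian field $\Psi$ on $\R^d$ with covariance
\[
\E\,\Psi(x)\Psi(y)=\fint_{|k|=k_*}\cos\big(k\cdot(x-y)\big)\,dS(k).
\]
This equals $J_0(k_*|x-y|)$ for $d=2$ and $\sin(k_*|x-y|)/(k_*|x-y|)$ for $d=3$.

Fix a smooth cut-off $\vartheta$, equal to $1$ near $k_*$ and supported in $\{\Lambda>0\}\cap(0,\pi/h)$. Define $g_t$ by $\hat g_t(k)=\vartheta(|k|)e^{t\Lambda(|k|)}\hat\phi(k)$. By Laplace's method there is $\sigma>0$ such that
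\[
\frac{\E\,\bar\xi_0^{\,2}}{(2\pi h)^d}\int|\hat g_t|^2\,dk\sim\sigma^2t^{-1/2}e^{2\lambda t}\qquad(t\to\infty).
\]
We define $T_\delta$ as the large solution of $\sigma\delta e^{\lambda T}T^{-1/4}=1$, and we set
\begin{equation}\label{eq:psi}
\Psi_\delta(x)=\delta\sum_p\bar\xi_p\,g_{T_\delta}(x-p),\qquad a(t)=\delta e^{\lambda t}(1+t)^{-1/4}.
\end{equation}
Then $a(T_\delta+t)\to e^{\lambda t}/\sigma$ for fixed $t$, and
\begin{equation}\label{eq:a}
a(t-s)\le(1+s)^{1/4}e^{-\lambda s}a(t)\qquad(0\le s\le t).
\end{equation}

For a smooth random field $f$ on $\R^d$, we write $f=O(A)$ if
\[
\sup_x\|\partial^\alpha f(x)\|_{L^q(\mathbb P)}\le C_{\alpha,q}\,A\qquad\text{for all multi-indices $\alpha$ and all }q<\infty,
\]
with constants independent of $\delta$, $L$ and time. We write $f=o(1)$ if all these norms tend to zero with $\delta$. By H\"older's inequality, $O(A)\,O(B)=O(AB)$.

\begin{lemma}\label{lem:S}
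There is $d_*\in\mathbb N$ such that $S(t)(1-\Delta)^{-d_*}$ is the convolution with a kernel of $L^1$ norm at most $C(1+t)^{d_*}e^{\lambda t}$. In particular, $f=O(A)$ implies $S(t)f=O((1+t)^{d_*}e^{\lambda t}A)$.
\end{lemma}

\begin{proof}
In the norm of $\langle\cdot,\cdot\rangle$ we have $|e^{t\cA(k)}|\le e^{\lambda t}$. By Duhamel's formula, the derivatives of order $j$ in $k$ are bounded by $C(1+t)^j(1+|k|)^{3j}e^{\lambda t}$. Taking $j\le d+1$ and $d_*$ large gives the kernel bound. The second claim follows from Minkowski's inequality.
\end{proof}

Let $z^{(1)}(t)=\delta S(t)\sum_p\xi_p\phi(\cdot-p)$, where the sum runs over the whole lattice.

\begin{lemma}[Emergence of the random wave]\label{lem:clt}
We have $z^{(1)}(t)=O(a(t))$ for $0\le t\le T_\delta$, and $\Psi_\delta=O(1)$. For each fixed $t\le0$,
\[
z^{(1)}(T_\delta+t)=e^{\lambda t}\Psi_\delta\,r+o(1).
\]
Moreover, $\E\,\Psi_\delta(x)^2\to1$ uniformly in $x$. For any points $x_\delta$, the field $\Psi_\delta(x_\delta+\cdot)$ converges in law in $C^\infty(\R^d)$ to $\Psi$.
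\end{lemma}

\begin{proof}
Consider first case (N). Let $G$ be a matrix-valued Schwartz function. The Marcinkiewicz--Zygmund inequality, the embedding $H^2\subset L^\infty$ on each cell and Plancherel's identity give
\begin{equation}\label{eq:MZ}
\Big\|\sum_p\partial^\alpha G(x-p)\xi_p\Big\|_{L^q(\mathbb P)}^2\le C\sum_p|\partial^\alpha G(x-p)|^2\le C\int(1+|k|)^{2|\alpha|+4}|\hat G|^2\,dk .
\end{equation}
With $G=S(t)\phi$ or $G=g_t$, the last integral is at most $Ce^{2\lambda t}(1+t)^{-1/2}$ by \eqref{eq:gap}. This proves the two bounds.

Write $T=T_\delta$, and let $\Pi$ be the orthogonal projection onto $r$. Apply \eqref{eq:MZ} with
\[
\hat G=e^{(T+t)\cA}\hat\phi-e^{\lambda t}\hat g_T\,\Pi .
\]
On the shell $||k|-k_*|\le T^{-1/3}$ we have $|\hat G|\le o(1)e^{T\Lambda}$, by Lemma~\ref{lem:disp}. The complement contributes at most $Ce^{2\lambda T-cT^{1/3}}$ to the integral. This proves the expansion.

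Since $\hat g_T$ is supported in $|k|<\pi/h$, Poisson's summation formula yields
\[
\E\,\Psi_\delta(x)\Psi_\delta(y)=\frac{\delta^2\,\E\,\bar\xi_0^{\,2}}{(2\pi h)^d}\int|\hat g_T|^2e^{ik\cdot(x-y)}\,dk .
\]
By the choice of $T_\delta$, this converges to the covariance of $\Psi$. Each summand in \eqref{eq:psi} is bounded by $C\delta\int|\hat g_T|\,dk\le CT^{-1/4}$. Lindeberg's theorem therefore gives convergence of the finite-dimensional distributions. Tightness follows from $\Psi_\delta=O(1)$.

In case (P) we apply the same argument to the periodised kernels. The integrals in $k$ become Riemann sums of mesh $2\pi/L$. The Gaussian factors vary on the scale $(1+t)^{-1/2}$, which is much larger than $1/L$. So the sums have the same bounds and the same asymptotics.
\end{proof}

\section{Stability of dissipative solutions}\label{sec:stab}

The constants in the following estimate do not depend on $L$. In this section $\|\cdot\|$ is the norm of $L^2(\Omega_L)$.

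\begin{proposition}\label{prop:stab}
There are $\eta_0,C_*>0$, depending only on $\bar u,\beta,K,d$, with the following property. Let $v$ be smooth, $\Sigma$-valued and equal to $\bar u$ near the boundary, with $\|v(t)-\bar u\|_{C^4}\le\eta_0$ for $0\le t\le T$. Put $e=\partial_tv-\dv F(v)$. If $u$ is a dissipative solution with $u(0)=v(0)$, then $z=u-v$ satisfies
\[
\|z(t)\|^2+\|\nabla z_0(t)\|^2\le C_*\int_0^te^{C_*(t-s)}\|e(s)\|^2\,ds,\qquad0\le t\le T .
\]
\end{proposition}

\begin{proof}
Let $\bar\mu$ and $\bar w$ be the values of $\mu$ and $w$ at $v$. Set
\[
g_i=u_i/v_i,\qquad G_{ij}=\nabla(\bar\mu_i-\bar\mu_j),\qquad\omega=w-\bar w=-\Delta z_0-2\beta z_0,\qquad\tilde J=J-m\nabla\bar w .
\]
Then $|G_{ij}|+|\nabla G_{ij}|\le C\eta_0$. The relative fluxes $Y_{ij}=F_{ij}-u_iu_jG_{ij}$ are antisymmetric and satisfy
\begin{equation}\label{eq:Y}
Y_{ij}=v_iv_j(g_j\nabla g_i-g_i\nabla g_j)+\mathbf 1_{\{i=0\}}\kappa_j\tilde J\qquad(i<j).
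\end{equation}
Define
\[
\cH=\int\sum_iu_i\ln g_i+\frac12|\nabla z_0|^2,\qquad\cD=\sum_{i<j}K_{ij}\int\frac{|Y_{ij}|^2}{u_iu_j}.
\]
We have $2\cH\ge\|z\|^2+\|\nabla z_0\|^2$ and $\|Y_{ij}\|^2\le C\cD$. By Lemma~\ref{lem:ibp}, for a.e.\ $t$,
\begin{equation}\label{eq:ibp}
\int\frac{\tilde J\cdot\psi}m=-\int\omega\dv\psi
\quad\text{if }\psi\in H^1,\ \psi\cdot\nu=0,\ |\psi|\le C(m+|\nabla u_0|).
\end{equation}

\step{Step 1: coercivity}
We claim that
\begin{equation}\label{eq:coer}
\|\nabla z\|^2+\|\Delta z_0\|^2\le C(\cD+\cH).
\end{equation}
Let $\rho=\sum_kv_k\nabla g_k=-\sum_kz_k\nabla\ln v_k$, and put
\[
P_i=v_i\nabla g_i-u_i\rho=\nabla z_i-z_i\nabla\ln v_i-u_i\rho .
\]
Summing \eqref{eq:Y} gives
\[
Y_0:=\sum_{j\ge1}Y_{0j}=P_0+\tilde J,\qquad\sum_{j\ne i}Y_{ij}=P_i-\kappa_i\tilde J\quad(i\ge1).
\]
Eliminating $\tilde J$, we find $|\nabla z_i|\le C(\sum_{j,k}|Y_{jk}|+|\nabla z_0|+|z|)$. This is the first half of \eqref{eq:coer}.

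Next, $P_0=\nabla u_0-u_0\sum_{j\ge1}u_j\nabla\ln(v_0/v_j)$, so $P_0$ is admissible in \eqref{eq:ibp}. It also satisfies $|\dv P_0-\Delta z_0|\le C(|z|+|\nabla z|)$. By the Cauchy--Schwarz inequality, $\int|Y_0|^2/m\le C\cD$. Hence
\[
C\cD\ge2\int\frac{P_0\cdot\tilde J}m=2\int(\Delta z_0+2\beta z_0)\dv P_0\ge\|\Delta z_0\|^2-C\|z\|_{H^1}^2 ,
\]
and \eqref{eq:coer} follows.

\step{Step 2: the relative energy}
We have
\[
\cH-\beta\|z_0\|^2=E(u)-E(v)-\int\bar\mu\cdot z .
\]
Moreover, $\int\partial_t\bar\mu\cdot z=\int\partial_tv\cdot y$, where $y_i=g_i-1+\mathbf 1_{\{i=0\}}\omega$. We use (iii), and we test (ii) with $\bar\mu$. This gives
\begin{equation}\label{eq:rel}
\cH(t)-\beta\|z_0(t)\|^2\le\int_0^t\Big(-\cD+I-\int e\cdot y\Big)ds,
\qquad I=-\sum_{i<j}K_{ij}\int G_{ij}\cdot Y_{ij}-\int\dv F(v)\cdot y .
\end{equation}
Insert \eqref{eq:Y} and apply \eqref{eq:ibp} with $\psi=u_0u_jG_{0j}$. The terms that are linear in $z$ cancel, and we are left with
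\begin{align*}
I={}&\sum_{i<j}K_{ij}\int v_iv_jG_{ij}\cdot\big((1-g_j)\nabla g_i-(1-g_i)\nabla g_j\big)\\
&+\sum_{j\ge1}K_{0j}\int\omega\dv\big((u_0u_j-v_0v_j)G_{0j}\big).
\end{align*}
By \eqref{eq:coer},
\[
|I|\le C\eta_0(\cD+\cH),\qquad\Big|\int e\cdot y\Big|\le C\|e\|(\cD+\cH)^{1/2}.
\]

\step{Step 3: conclusion}
Since $|F(u)-F(v)|\le C(\sum_{j,k}|Y_{jk}|+|z|)$, we have
\[
\frac d{dt}\|z_0\|^2=-2\int\nabla z_0\cdot\big(F_0(u)-F_0(v)\big)-2\int z_0e_0\le C\cH^{1/2}\big(\cD+\cH+\|e\|^2\big)^{1/2}.
\]
For small $\eta_0$, all occurrences of $\cD$ are absorbed by the first term in \eqref{eq:rel}. Thus $\cH(t)\le C\int_0^t(\cH+\|e\|^2)\,ds$, and Gronwall's lemma concludes the proof.
\end{proof}

\section{Spinodal decomposition}\label{sec:main}

Substitute a formal series $z=z^{(1)}+z^{(2)}+\cdots$ into the Taylor expansion of $F(\bar u+z)-\Fl z$, giving $z^{(\ell)}$ the weight $\ell$. Let $Q_\ell(z^{(1)},\dots,z^{(\ell-1)})$ be the sum of the terms of weight $\ell$. It is a finite sum of products of derivatives of its arguments, and $Q_1=0$. For a scalar field $\psi=O(1)$, define
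\begin{equation}\label{eq:Z}
Z_1[\psi]=\psi r,\qquad Z_\ell[\psi]=\int_0^\infty e^{-\ell\lambda s}S(s)\dv Q_\ell\big(Z_1[\psi],\dots,Z_{\ell-1}[\psi]\big)\,ds\quad(\ell\ge2).
\end{equation}
By Lemma~\ref{lem:S}, the integrals converge and $Z_\ell[\psi]=O(1)$. The functionals $Z_\ell$ do not involve the noise. The series $\bar u+\sum_\ell e^{\ell\lambda t}Z_\ell[\Psi]$ is a formal solution of the system.

\begin{theorem}[Spinodal decomposition]\label{thm:main}
Assume \eqref{eq:spin} and \eqref{eq:H}, and let $\delta\to0$ in the setting \textup{(P)} or \textup{(N)}. Let $u$ be any measurable choice of dissipative solutions with the initial data \eqref{eq:data}.
\begin{enumerate}
\item[(a)] For any points $x_\delta$, the fields $Z_\ell[\Psi_\delta](x_\delta+\cdot)$, $\ell\ge1$, converge jointly in law in $C^\infty(\R^d)$ to the fields $Z_\ell[\Psi]$.
\item[(b)] For every $N\ge1$ there is $C_N$ such that, for all $t\le0$, the remainder
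\[
y=u(T_\delta+t)-\bar u-\sum_{\ell=1}^Ne^{\ell\lambda t}Z_\ell[\Psi_\delta]
\]
satisfies
\[
\limsup_{\delta\to0}\ \E\fint\big(|y|^2+|\nabla y_0|^2\big)\le C_N\,e^{2(N+1)\lambda t}.
\]
\item[(c)] There are $c,C>0$ such that, for all $t\le0$,
\[
\limsup_{\delta\to0}\sup_{s\le T_\delta+t}\E\fint|u(s)-\bar u|^2\le Ce^{2\lambda t},
\qquad
\liminf_{\delta\to0}\inf_{s\ge T_\delta}\E\fint|u_0(s)-\bar u_0|^2\ge c .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Take $N=1$. Seen from a uniformly chosen point, $e^{-\lambda t}(u(T_\delta+t)-\bar u)$ then converges in law to $\Psi r$ when first $\delta\to0$ and then $t\to-\infty$. This is Cahn's picture.

Cross-diffusion enters through $k_*$, $\lambda$ and $r$. The composition $(\kappa_j)$ of the miscible phase is constant at every local minimizer \cite{CEMP}. By Lemma~\ref{lem:disp}, it is nevertheless modulated at leading order during the decomposition, unless all $K_{0j}$ coincide. This agrees with the simulation in \cite{CEMP}, where $K_{01}\ne K_{02}$ and the miscible species homogenise only later.
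\end{remark}

We first construct an approximate solution. For $\ell\ge2$, let
\[
z^{(\ell)}(t)=\int_0^tS(s)\dv Q_\ell(t-s)\,ds,\qquad\text{where }Q_\ell(t)=Q_\ell\big(z^{(1)}(t),\dots,z^{(\ell-1)}(t)\big).
\]
For $\ell\ge1$, let
\[
\zeta^{(\ell)}(t)=\int_0^t\big(\Fl z^{(\ell)}+Q_\ell\big)ds,\qquad B_\ell[\psi]=\frac1{\ell\lambda}\Big(\Fl Z_\ell[\psi]+Q_\ell\big(Z_1[\psi],\dots,Z_{\ell-1}[\psi]\big)\Big).
\]
With $z^N=\sum_{\ell\le N}z^{(\ell)}$ and $\zeta^N=\sum_{\ell\le N}\zeta^{(\ell)}$, we have $z^N=z^{(1)}(0)+\dv\zeta^N$.

\begin{lemma}\label{lem:series}
For $0\le t\le T_\delta$, the fields $z^{(\ell)}$, $\zeta^{(\ell)}$ and $\partial_t\zeta^{(\ell)}$ are $O(a(t)^\ell)$. For each fixed $t\le0$,
\[
z^{(\ell)}(T_\delta+t)=e^{\ell\lambda t}Z_\ell[\Psi_\delta]+o(1),\qquad\zeta^{(\ell)}(T_\delta+t)=e^{\ell\lambda t}B_\ell[\Psi_\delta]+o(1).
\]
If $\psi_k=O(1)$ and $\psi_k\to\psi$ almost surely in $C^\infty(\R^d)$, then $Z_\ell[\psi_k]$ and $B_\ell[\psi_k]$ converge to $Z_\ell[\psi]$ and $B_\ell[\psi]$. The convergence holds in every $L^q(\mathbb P)$, at each point, and with all derivatives.
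\end{lemma}

\begin{proof}
The statements on $z^{(1)}$ are in Lemma~\ref{lem:clt}. If those on $z^{(j)}$ hold for $j<\ell$, then $Q_\ell(t)=O(a(t)^\ell)$. By Lemma~\ref{lem:S} and \eqref{eq:a},
\[
S(s)\dv Q_\ell(t-s)=O\big((1+s)^{d_*+\ell/4}e^{-(\ell-1)\lambda s}a(t)^\ell\big),
\]
which is integrable in $s$ for $\ell\ge2$. This proves the bound on $z^{(\ell)}$, and its expansion follows by dominated convergence. The statements on $\zeta^{(\ell)}$ follow in the same way from \eqref{eq:a}.

For the last claim, the stated convergence holds for $\psi_k$ itself by uniform integrability. It is preserved by products. By dominated convergence and Lemma~\ref{lem:S}, it is also preserved by the integral operators in \eqref{eq:Z}.
\end{proof}

The field $z^N$ is small on average, but not uniformly in space. The next lemma removes its large values. Put $b_L=0$ in case (P) and $b_L=1/L$ in case (N).

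\begin{lemma}\label{lem:cut}
Let $N\ge1$ and let $\delta$ be small. There is a smooth random field $\zeta^v$ on $\Omega_L\times[0,T_\delta]$, vanishing at $t=0$ and near the boundary, with the following properties. The fields
\[
v=u^0+\dv\zeta^v,\qquad f=\partial_t\zeta^v-F(v),\qquad\tilde y=v-\bar u-z^N
\]
satisfy $\|v(t)-\bar u\|_{C^4}\le\eta_0$ for every realisation, and
\begin{equation}\label{eq:res}
\E\fint\big(|f|^2+|\nabla f|^2+|\tilde y|^2+|\nabla\tilde y|^2+|\zeta^v-\zeta^N|^2\big)\le C_N\big(a(t)^{2N+2}+b_L\big).
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
\cN(t,x)=\int_{\R^d}e^{-\sqrt{1+|x-x'|^2}}\sum_{|\alpha|\le7}|\partial^\alpha\zeta^N(t,x')|^2\,dx' .
\]
Then $|\partial_x^\alpha\cN|\le C_\alpha\cN$. By Sobolev's embedding, $|\partial^\alpha\zeta^N|^2\le C\cN$ for $|\alpha|\le5$. By Lemma~\ref{lem:series}, $\cN$ and $\partial_t\cN$ are $O(a^2)$.

Let $\chi_0$ be a smooth cut-off, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. In case (P) let $\chi_L=1$. In case (N) let $\chi_L$ vanish near the boundary, equal $1$ outside a boundary layer of fixed width, and have uniformly bounded derivatives. For a small fixed $\eta>0$, set
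\[
\zeta^v=\chi_L\,\chi_0(\cN/\eta^2)\,\zeta^N .
\]
The spatial derivatives of $\chi_0(\cN/\eta^2)$ are bounded, and $\cN\le2\eta^2$ on its support. Hence $\|v-\bar u\|_{C^4}\le C(\eta+\delta)\le\eta_0$. It also follows that the integrand in \eqref{eq:res} has bounded moments of every order.

Consider a point outside a boundary layer of fixed width at which $\cN<\eta^2$. Near such a point, $\zeta^v=\zeta^N$ and $\tilde y=0$. There
\[
f=\Fl z^N+\sum_{\ell\le N}Q_\ell-F(\bar u+z^N)
\]
consists of terms of weight at least $N+1$. These points therefore contribute at most $C_Na^{2N+2}$.

By Markov's inequality, $\mathbb P(\cN(t,x)\ge\eta^2)\le C_qa^q$ for every $q$. By the Cauchy--Schwarz inequality, this event also contributes at most $C_Na^{2N+2}$. The boundary layer has volume fraction at most $Cb_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step{Step 1: proof of (a)}
Combine Lemma~\ref{lem:clt}, Skorokhod's representation theorem and the last part of Lemma~\ref{lem:series}. Sobolev's embedding turns the pointwise $L^q$ convergence of all derivatives into convergence in probability in $C^\infty(\R^d)$.

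\step{Step 2: proof of (b)}
Let $N'\ge N$ satisfy $(2N'+2)\lambda>C_*$. This is possible because $C_*$ does not depend on the order of the approximation. Apply Proposition~\ref{prop:stab} to each realisation, with $v$ from Lemma~\ref{lem:cut} at order $N'$ and $e=\dv f$. Taking expectations and using \eqref{eq:a}, we get for $t\le T_\delta$
\[
\E\fint\big(|u-v|^2+|\nabla(u_0-v_0)|^2\big)\le C\int_0^te^{C_*(t-s)}\big(a(s)^{2N'+2}+b_L\big)ds\le C\big(a(t)^{2N'+2}+e^{C_*t}b_L\big).
\]
We now fix $\gamma=1+C_*/\lambda$. Then $e^{C_*T_\delta}b_L\to0$. Since $z^{N'}-z^N=O(a^{N+1})$, we conclude from \eqref{eq:res} that
\begin{equation}\label{eq:unif}
\E\fint\big(|u-\bar u-z^N|^2+|\nabla(u_0-z_0^N)|^2\big)\le C_Na(t)^{2N+2}+o(1),
\end{equation}
uniformly on $[0,T_\delta]$. Lemma~\ref{lem:series} now gives (b).

\step{Step 3: proof of (c)}
The upper bound follows from \eqref{eq:unif}, $z^{(1)}=O(a)$ and \eqref{eq:a}. For the lower bound, test the equation for $u_0$ with $\Psi_\delta$ on the interval $[T_\delta+t-1,T_\delta+t]$. Since $\int|F_0|^2\le CD$, part (b) with $N=1$ gives
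\[
(1-e^{-\lambda})e^{\lambda t}-Ce^{2\lambda t}-o(1)\le C\Big(\frac1{|\Omega_L|}\,\E\int_0^{T_\delta}D\,ds\Big)^{1/2}.
\]
Fix $t$ so negative that the left-hand side is positive for small $\delta$. Then the expected dissipation per unit volume up to time $T_\delta$ is bounded below.

The entropy is convex, the masses are conserved, and $u^0-\bar u$ is of size $\delta$ in $C^1$. Therefore
\[
E(u(s))\ge E(u^0)-\beta\int|u_0(s)-\bar u_0|^2-C\delta|\Omega_L| .
\]
Together with (iii), this proves the lower bound for all $s\ge T_\delta$.
\end{proof}

\section{Convergence for all times}\label{sec:all}

\subsection{The classical equation}
We now consider, in the setting (P), the scalar equation
\begin{equation}\label{eq:CH}
\partial_tu=\Delta\mu,\qquad\mu=-\Delta u+W'(u).
\end{equation}
The potential $W$ is either $u\ln u+(1-u)\ln(1-u)+\beta u(1-u)$ or a quartic polynomial with positive leading coefficient. In both cases $W''\ge-c_W$ for some $c_W>0$.

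For smooth data with values in the interior of the domain of $W$, there is a unique global weak solution. It satisfies $u\in L^2(H^2)$ and $\mu\in L^2(H^1)$ locally in time, as well as the energy inequality; see \cite{Mir}.

Let $W''(\bar u)<0$, and take the datum \eqref{eq:data} with scalar $\xi_p$. Now $r=1$ and $\Lambda=|k|^2(|W''(\bar u)|-|k|^2)$, and we assume \eqref{eq:H}. Lemmas~\ref{lem:S}, \ref{lem:clt}, \ref{lem:series} and~\ref{lem:cut} hold with $F(u)=\nabla(-\Delta u+W'(u))$ and with the same proofs. In Lemma~\ref{lem:cut}, the Taylor remainder of $W'$ is evaluated only where $|z^N|\le\eta_0$, and it is of order $N+1$ there. We put $u=\bar u$ for negative times.

\begin{theorem}[Universality]\label{thm:all}
Let $X$ be uniformly distributed on $\Omega_L$ and independent of the noise. As $\delta\to0$,
\[
\big(\Psi_\delta(X+\cdot),\ u(T_\delta+\cdot\,,X+\cdot)\big)\longrightarrow(\Psi,U)\quad\text{in law in }C^\infty(\R^d)\times L^2_{\rm loc}(\R\times\R^d).
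\]
The limit law depends only on $W$, $\bar u$ and $d$, and it is invariant under Euclidean motions of $\R^d$. The field $U$ is a measurable function of $\Psi$. Almost surely, it solves \eqref{eq:CH} in the sense of distributions on $\R\times\R^d$. For all $N\ge1$ and $t\le0$,
\begin{equation}\label{eq:Uexp}
\E\int_{t-1}^t\fint_{B_1}\Big|U(s)-\bar u-\sum_{\ell=1}^Ne^{\ell\lambda s}Z_\ell[\Psi]\Big|^2ds\le C_Ne^{2(N+1)\lambda t}.
\end{equation}
\end{theorem}

\begin{proof}
Put $\zeta(t)=\int_0^t\nabla\mu\,ds$, so that $u=u^0+\dv\zeta$.

\step{Step 1: the evolution before $T_\delta$}
Take $v$, $\zeta^v$ and $f$ from Lemma~\ref{lem:cut}. Set $b=\zeta-\zeta^v$ and $z=u-v=\dv b$. In $L^2(\Omega_L)$,
\[
\frac12\frac d{dt}\|b\|^2\le-\|\nabla z\|^2+c_W\|z\|^2+\|b\|\|f\|,\qquad\|z\|^2\le\|b\|\|\nabla z\| .
\]
Hence $\frac d{dt}\|b\|^2+\|z\|^2\le C\|b\|^2+\|f\|^2$, with $C$ independent of $N$. Arguing as in Step 2 of the proof of Theorem~\ref{thm:main}, we obtain for all $N$ and all $\tau\ge0$
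\begin{equation}\label{eq:past}
\limsup_{\delta\to0}\ \E\fint\Big|\zeta(T_\delta-\tau)-\sum_{\ell\le N}e^{-\ell\lambda\tau}B_\ell[\Psi_\delta]\Big|^2\le C_Ne^{-2(N+1)\lambda\tau}.
\end{equation}
The same argument gives \eqref{eq:Uexp} as a bound on the upper limit, with $u(T_\delta+s)$ and $\Psi_\delta$ in place of $U(s)$ and $\Psi$.

\step{Step 2: bounds around $T_\delta$}
For every $\tau>0$ and small $\delta$,
\begin{equation}\label{eq:bounds}
\E\int_{T_\delta-\tau}^{T_\delta+\tau}\fint\Big(u^2+|\nabla u|^2+|\nabla\mu|^2+|\Delta u|^2+|\zeta|^2+|W'(u)|+|\mu|\Big)dt\le C_\tau .
\end{equation}
The first three terms are controlled by the energy inequality. Testing the identity for $\mu$ with $-\Delta u$ gives $\|\Delta u\|^2\le\|\nabla\mu\|\|\nabla u\|+c_W\|\nabla u\|^2$. The bound on $\zeta$ follows from \eqref{eq:past} and $\partial_t\zeta=\nabla\mu$.

Since $u^0$ is uniformly close to $\bar u$, we have $W'(u)(u-u^0)\ge c|W'(u)|-C$. Therefore
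\[
c\fint|W'(u)|\le C+\fint\mu\,(u-u^0)=C-\fint\nabla\mu\cdot\zeta .
\]
This controls the last two terms in \eqref{eq:bounds}.

\step{Step 3: local comparison of two solutions}
From now on all fields are recentred at $(T_\delta,X)$, so that their laws are invariant under spatial translations. Consider two such solutions, indexed by $1$ and $2$, possibly on different tori and with different noises. Let $z$, $b$ and $\hat\mu$ be the differences of $u$, $\zeta$ and $\mu$. Then
\[
\partial_tb=\nabla\hat\mu,\qquad|z-\dv b|\le C(\delta_1+\delta_2).
\]
Let $\chi$ be a cut-off supported in $B_{2R}$, with $\chi=1$ on $B_R$ and $|\nabla\chi|\le C/R$. Let $\|\cdot\|_q$ denote the $L^q$ norm for the normalised measure on $B_{2R}$. Put
\[
\epsilon=R^{-1}+\delta_1+\delta_2,\qquad\cB=1+\|z\|_2^2+\|\nabla z\|_2^2+\|b\|_2^2+\|\hat\mu\|_1 .
\]
Integration by parts and $W''\ge-c_W$ give
\begin{align*}
\frac12\frac d{dt}\|\chi b\|_2^2+\|\chi\nabla z\|_2^2&\le c_W\|\chi z\|_2^2+\frac CR\|\chi b\|_2\|\hat\mu\|_2+C\epsilon\cB,\\
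\|\chi z\|_2^2&\le\|\chi b\|_2\|\chi\nabla z\|_2+C\epsilon\cB .
\end{align*}
By Gronwall's lemma there is $C_1=C_1(c_W)$ such that
\begin{equation}\label{eq:loc}
\Big(\int_{-\tau}^\tau\|\chi z\|_2^2\,dt\Big)^{1/2}\le Ce^{C_1\tau}\bigg[\|\chi b(-\tau)\|_2+\int_{-\tau}^\tau\frac{\|\hat\mu\|_2}R\,dt+\Big(\epsilon\int_{-\tau}^\tau\cB\,dt\Big)^{1/2}\bigg].
\end{equation}
Ehrling's inequality on $B_2$, rescaled, shows that for every $\eta>0$
\[
R^{-1}\|\hat\mu\|_2\le\eta\|\nabla\hat\mu\|_2+C_\eta R^{-1}\|\hat\mu\|_1 .
\]
By \eqref{eq:bounds} and translation invariance, the expectations of the last two terms in \eqref{eq:loc} therefore tend to zero when $\delta_1,\delta_2\to0$ and then $R\to\infty$.

Suppose now that the two solutions are coupled so that both recentred fields $\Psi_{\delta_i}$ converge almost surely to the same $\Psi$. By \eqref{eq:past} and Lemma~\ref{lem:series},
\[
\limsup_{\delta_1,\delta_2\to0}\E\|\chi b(-\tau)\|_2\le C_Ne^{-(N+1)\lambda\tau},
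\]
with $C_N$ independent of $R$. Choose $N$ with $(N+1)\lambda>C_1$. The resulting bound in \eqref{eq:loc} tends to zero as $\tau\to\infty$, while the left-hand side is nondecreasing in $\tau$. We conclude that, for every $\tau$,
\begin{equation}\label{eq:key}
\lim_{R\to\infty}\ \limsup_{\delta_1,\delta_2\to0}\ \E\Big(\int_{-\tau}^\tau\fint_{B_R}|z|^2\,dt\Big)^{1/2}=0 .
\end{equation}

\step{Step 4: convergence and uniqueness of the limit}
Take a sequence $\delta_k\to0$, and let $(\Psi_k,u_k)$ be the recentred pairs. By Lemma~\ref{lem:clt} and Skorokhod's theorem, we may realise them on one probability space so that $\Psi_k\to\Psi$ almost surely.

Shift the $k$-th and the $l$-th pair by the same independent vector, uniformly distributed in $B_{R/2}$. This does not change their laws. By \eqref{eq:key}, the shifted pairs are close in probability if first $R$ and then $k,l$ are large. So the laws form a Cauchy sequence in the Prokhorov metric, and they converge to the law of a pair $(\Psi,U)$.

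Step 3 allows the two solutions to have different noises, and also differently oriented lattices. Hence the limit law is independent of these choices, and it is invariant under Euclidean motions. Fatou's lemma and Step 1 give \eqref{eq:Uexp}.

Let $U$ and $U'$ be two copies of the limit that are conditionally independent given $\Psi$. Their joint law is translation invariant. On an extended probability space, approximate $(\Psi,U)$ and $(\Psi,U')$ almost surely by two sequences as above. Then \eqref{eq:key} gives $U=U'$ almost surely. Thus $U$ is a measurable function of $\Psi$.

\step{Step 5: the limit is a solution}
We may assume that $u_k\to U$ almost surely in $L^2_{\rm loc}$. By \eqref{eq:bounds} and Fatou's lemma, almost every realisation has a subsequence with the following properties: $u_k\to U$ almost everywhere, $\nabla\mu_k$ and $\Delta u_k$ are bounded in $L^2_{\rm loc}$, and $W'(u_k)$ is bounded in $L^1_{\rm loc}$. In particular, $W'(U)\in L^1_{\rm loc}$.

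By Poincar\'e's inequality, the differences $W'(u_k(t,x))-W'(u_k(t,x'))$ are bounded in $L^2_{\rm loc}$. They therefore converge weakly to their pointwise limits. For a test function $\varphi$, the function $\Delta\varphi$ has zero spatial integral. This suffices to pass to the limit in $\int W'(u_k)\Delta\varphi$, and hence in \eqref{eq:CH}.
\end{proof}

\subsection{The cross-diffusion system near the critical point}
Let $\bar u_0=1/2$ and $\beta=2+\theta^2$ with $\theta>0$ small. Put $\varrho=\langle r^\circ,r^\circ\rangle$ and $W(\varphi)=\frac43\varphi^4-\varphi^2$. For a smooth function $\varphi^0$ on the torus of side $L$, let $u^\theta$ be any dissipative solution of \eqref{eq:sys} on the torus of side $L/\theta$ with datum $\bar u+\theta\varphi^0(\theta x)r^\circ$. Define
\[
V^\theta(s,y)=\theta^{-1}\big(u^\theta(\varrho s/\theta^4,\,y/\theta)-\bar u\big).
\]

\begin{proposition}\label{prop:crit}
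As $\theta\to0$, we have $V^\theta\to\varphi\,r^\circ$ in $L^2$ on bounded time intervals. Here $\varphi$ is the solution of \eqref{eq:CH} with datum $\varphi^0$.
\end{proposition}

\begin{proof}
Write $u=u^\theta$ and $\varphi_\theta=V_0^\theta$. Bounds in function spaces refer to the variables $(s,y)$.

\step{Step 1: bounds}
Let $\bar\kappa_j=2\bar u_j$. Up to terms that are affine in $u$, and hence conserved, the energy density equals
\[
\tfrac12|\nabla u_0|^2+u_0\ln u_0+(1-u_0)\ln(1-u_0)+\beta u_0(1-u_0)+\sum_{j\ge1}u_j\ln(\kappa_j/\bar\kappa_j).
\]
The last sum vanishes initially. Up to a constant, the three middle terms are at least $\theta^4W(\varphi_\theta)$, and initially they are of order $\theta^4$. So (iii) and Pinsker's inequality give the following:
\begin{itemize}
\item $\varphi_\theta$ is bounded in $L^\infty(H^1)$;
\item $\|V^\theta-\varphi_\theta r^\circ\|_{L^\infty(L^2)}\le C\theta$;
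\item $\theta^{-4}F_{ij}/\sqrt{u_iu_j}$ is bounded in $L^2(L^2)$.
\end{itemize}
Thus $\partial_s\varphi_\theta$ is bounded in $L^2(H^{-1})$. Along a subsequence, $\varphi_\theta\to\varphi$ in $C(L^2)$ and $\theta^{-4}F_{ij}\rightharpoonup\tilde F_{ij}$ in $L^2$.

Let $Y=\sum_jF_{0j}=\nabla u_0+J$. In the original variables, Lemma~\ref{lem:ibp} with $\psi=\nabla u_0$ gives
\[
\int|\Delta u_0|^2+\Big(\frac1m-2\beta\Big)|\nabla u_0|^2=\int\frac{Y\cdot\nabla u_0}m\le\int\frac{|Y|^2}{2\theta^2m}+\frac{\theta^2|\nabla u_0|^2}{2m}.
\]
Since $1/m\ge4$, it follows that $\int|\Delta u_0|^2\le\int|Y|^2/(2\theta^2m)+4\theta^2|\nabla u_0|^2$. After rescaling, this bounds $\Delta\varphi_\theta$ in $L^2(L^2)$.

\step{Step 2: the limit equation}
By (i), for smooth $\psi$,
\[
\int\theta^{-4}Y\cdot\psi\,dy=\int\big(2\beta\varphi_\theta^2-\tfrac12\big)\nabla\varphi_\theta\cdot\psi+\Delta\varphi_\theta\dv(m\psi)\,dy .
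\]
As $m\to1/4$ in $L^\infty(H^1)$, we find $4\sum_j\tilde F_{0j}=\nabla(-\Delta\varphi+W'(\varphi))$.

By \eqref{eq:flux}, $u_0F_{ij}=u_iF_{0j}-u_jF_{0i}$ for $i,j\ge1$. Hence $\tilde F_{ij}=\bar u_i\bar u_j(q_i-q_j)$ for all $i\ne j$, where $q_0=0$ and $q_j=-\tilde F_{0j}/(\bar u_0\bar u_j)$. The limit of (ii) is therefore
\[
\partial_s\varphi\;r^\circ=\varrho\dv(\bar Mq).
\]
Take the scalar product $\langle r^\circ,\cdot\rangle$ and use $r^\circ\cdot q=4\sum_j\tilde F_{0j}$. This gives \eqref{eq:CH}. Its weak solution is unique, so the whole family converges.
\end{proof}

Combining Proposition~\ref{prop:crit} with Theorem~\ref{thm:all} gives the following.

\begin{corollary}\label{cor:crit}
Let $\varphi^0=\delta\sum_p\xi_p\phi(\cdot-p)$, with scalar noise as in Theorem~\ref{thm:all} for $W=\frac43\varphi^4-\varphi^2$ and the uniform state $0$. Let first $\theta\to0$ and then $\delta\to0$, with $L$ as in \textup{(P)}. Then, for any measurable choice of dissipative solutions, $V^\theta(T_\delta+\cdot\,,X+\cdot)$ converges in law in $L^2_{\rm loc}(\R\times\R^d)$ to $U\,r^\circ$.
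\end{corollary}

\section{Appendix}

The following lemma justifies division by the degenerate mobility. Its first step is the inequality of Lions and Villani \cite{LV}.

\begin{lemma}\label{lem:ibp}
Let $u$ be a dissipative solution. For a.e.\ $t$, we have $J=0$ a.e.\ on $\{m=0\}$, and both $\nabla u_0/\sqrt m$ and $J/\sqrt m$ belong to $L^2$. Moreover,
\[
\int\frac{J\cdot\psi}m=-\int w\dv\psi
\]
for all $\psi\in H^1$ with $\psi\cdot\nu=0$ and $|\psi|\le C(m+|\nabla u_0|)$.
\end{lemma}

\begin{proof}
Let $f=u_0$ or $f=1-u_0$, and let $\eta>0$. Since $\partial_\nu f=0$,
\[
\int\frac{|\nabla f|^4}{(f+\eta)^2}=\int\frac{\dv(|\nabla f|^2\nabla f)}{f+\eta}\le C\Big(\int\frac{|\nabla f|^4}{(f+\eta)^2}\Big)^{1/2}\|D^2f\|_{L^2}.
\]
Letting $\eta\to0$ gives $|\nabla u_0|^2/m\in L^2$.

Test (i) with $(1-m/\eta)_+\psi$ for $\psi\in C_c^\infty$, and let $\eta\to0$. Since $\nabla m=0$ a.e.\ on $\{m=0\}$, this shows that $J=0$ a.e.\ on that set. Next, $\nabla u_0+J=\sum_jF_{0j}$ and
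\[
\Big|\sum_jF_{0j}\Big|^2\le m\sum_j\frac{|F_{0j}|^2}{u_0u_j}.
\]
So $J/\sqrt m\in L^2$ by (iii).

Now let $\psi$ be as in the statement. It vanishes a.e.\ on $\{m=0\}$, and hence so does its gradient. The field $\psi/(m+\eta)$ belongs to $H^1$, because $H^1\subset L^4$. By (i),
\[
\int\frac{J\cdot\psi}{m+\eta}=-\int w\Big(\frac m{m+\eta}\dv\psi+\frac{\eta\,\nabla m\cdot\psi}{(m+\eta)^2}\Big).
\]
The integrand on the left is dominated by $(|J|/\sqrt m)(|\psi|/\sqrt m)\in L^1$. The last term in the bracket tends to zero a.e.\ and is dominated by $C(|\nabla u_0|+|\nabla u_0|^2/m)\in L^2$. Letting $\eta\to0$ completes the proof.
\end{proof}

\end{document}
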